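\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\sO{\mathcal{O}}
\def\sD{\mathcal{D}}
\def\sL{\mathcal{L}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\WDiv}{WDiv}
\DeclareMathOperator{\dv}{div}

\title[Endomorphisms with split direct images]
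{Characterization of endomorphisms with split direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a surjective endomorphism of a normal projective variety $X$ over an algebraically closed field of any characteristic.
We prove that $f_*\sO_X(D)$ is a direct sum of rank one sheaves for every Weil divisor $D$ if and only if $f$ is, up to the quotient by a finite diagonalizable group scheme, the product of an int-amplified endomorphism of a toric variety and an automorphism.
This removes the hypotheses of smoothness, characteristic zero and int-amplifiedness from a theorem of Yoshikawa.
\end{abstract}

\maketitle

\section{Introduction}
On a smooth toric variety of positive characteristic, the Frobenius direct image of any line bundle splits into line bundles, by a theorem of Thomsen \cite{thomsen}.
Achinger \cite{achinger} showed that no other smooth projective variety has this property.
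Yoshikawa \cite[Theorem 1.1]{yoshikawa} then replaced the Frobenius morphism by an \emph{int-amplified} endomorphism, that is, a surjective endomorphism $f$ with $f^*A-A$ ample for some ample Cartier divisor $A$.
He proved that a smooth projective variety of characteristic zero with such an $f$ is toric exactly when $f_*L$ splits into line bundles for all line bundles $L$.
Other criteria for a variety with an int-amplified endomorphism to be toric assume an invariant boundary \cite{meng-zhang}, \cite{meng-zhong}, or that the endomorphism is Galois \cite{jiang-luo}.

The splitting property makes sense for every surjective endomorphism, and automorphisms have it for a trivial reason.
In this paper, we show that toric varieties and automorphisms account for all examples, with no assumption on the endomorphism or the characteristic, and with arbitrary normal singularities.

\begin{defn}\label{toric type}
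A surjective endomorphism $f$ of a normal projective variety $X$ is \emph{of toric type} if there are
\begin{itemize}
\item a projective toric variety $T$, possibly a point, and a finite subgroup scheme $G$ of its big torus,
\item a projective scheme $Y$ with an action of $G$, and
\item an int-amplified endomorphism $h$ of $T$ and an automorphism $g$ of $Y$, both equivariant with respect to one automorphism $\sigma$ of $G$,
\end{itemize}
such that $X \simeq (T\times Y)/G$ and $f$ is induced by $h\times g$.
\end{defn}

\begin{thm}\textup{(Theorem \ref{only if part}, Theorem \ref{if part})}\label{main theorem}
Let $X$ be a normal projective variety over an algebraically closed field $k$, and let $f\colon X\to X$ be a surjective morphism.
Then $f$ is of toric type if and only if $f_*\sO_X(D)$ is a direct sum of rank one sheaves for every Weil divisor $D$.

In this case, $Y$ can be taken to be a normal variety if $k$ has characteristic zero.
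If $\Cl(X)$ is torsion free, then $G$ can be taken to be trivial, so that $X\simeq T\times Y$ and $f=h\times g$.
\end{thm}

In particular, Yoshikawa's characterization holds for singular varieties and in every characteristic, even for inseparable endomorphisms.

\begin{cor}\label{main corollary}
Let $X$ and $f$ be as in Theorem \ref{main theorem}.
Assume that $f$ is int-amplified or, more generally, that $f$ does not descend to an automorphism along any surjective morphism from $X$ to a projective variety of positive dimension.
Then $X$ is toric if and only if $f_*\sO_X(D)$ is a direct sum of rank one sheaves for every Weil divisor $D$.
\end{cor}

\begin{rmk}
The group $G$ cannot be omitted.
If $L$ is a line bundle of order $m>1$ on an elliptic curve, then the fiberwise $(m+1)$-st power map of $\mathbb{P}(\sO\oplus L)$ is of toric type with $G=\mu_m$, and this surface is not a product.
Note also that the factor $Y$ can be any normal projective variety.
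So in Theorem \ref{main theorem} neither $\Cl(X)$ nor the Cox ring of $X$ need be finitely generated, and $g$ may have positive entropy.
\end{rmk}

We outline the proof.
Following \cite{achinger} and \cite{yoshikawa}, we read the splitting property as the freeness of the Cox ring $R$ over its image under the induced endomorphism $\phi$.
The ``only if'' part is an extension of Yoshikawa's argument.
For the ``if'' part, he obtains the finite generation of $R$ from the minimal model program, through \cite{yoshikawa-fano} and \cite{bchm}.
This is not available here, and we work instead over the subring $S=\bigcap_e\phi^e(R)$.
We first show that $R$ is free over $S$.
A uniform decomposition of sections, valid on every normal projective variety (Lemma \ref{decomposition}), shows that $R$ is finitely generated over $S$ in codimension one.
An argument of Kunz type then shows that it is a polynomial ring there.
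Finally, the eigenvalues of $f^*$ that come from $S$ are algebraic units and the others are not.
We use this to prove that $R=k[x_1,\ldots,x_r]\otimes_k S$, and the two factors give $T$ and $Y$.

Throughout, $k$ is an algebraically closed field, all schemes and morphisms are over $k$, and toric varieties are normal.

\section{Endomorphisms of Cox rings}
In this section, we translate the splitting property into a property of the Cox ring, and prove two lemmas which do not involve the endomorphism.

Let $X$ be a normal projective variety of dimension $n\geq1$ with function field $K$.
We fix a very ample divisor $H$ and put $\deg D=D\cdot H^{n-1}$.
Let $f\colon X\to X$ be a surjective morphism.
It is finite, say of degree $d$.
We write $a$ for the endomorphism $f^*$ of $\Cl=\Cl(X)$, so that $f_*\circ a=d$.

We use the classical theory of the Picard variety of a normal projective variety (see \cite{lang}, \cite{lang-neron}).
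The subgroup $\Cl^0$ of algebraically trivial classes is the group of $k$-points of the dual of $\Alb(X)$, the Albanese variety for rational maps, and $a|_{\Cl^0}$ is dual to the endomorphism of $\Alb(X)$ induced by $f$.
The group $N=\Cl/\Cl^0$ is finitely generated.
For $\lambda\in\Cl$, the set
\[
V(\lambda)=\{\alpha\in\Cl^0 \mid \lambda+\alpha \text{ is effective}\}
\]
is closed, since Chow varieties are projective, and $V(\lambda)=\Cl^0$ for some $\lambda$.
As $f_*\circ a=d$, the map $a$ is an isogeny on $\Cl^0$, is invertible on $N_\R$, and has finite kernel and cokernel on $\Cl$.

\begin{lem}\label{cone}
Let $P\subset N_\R$ be the closed cone spanned by the effective classes.
Then $aP=P$, and $\deg$ is positive on $P\setminus\{0\}$.
\end{lem}

\begin{proof}
The first assertion follows from $a^{-1}=f_*/d$.
For the second, it suffices to show that an effective divisor $D$ of degree $\delta$ has norm $O(\delta)$ in $N_\R$.
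A finite linear projection $X\to\mathbb{P}^n$ shows that the class $\delta H-D$ is effective.
Take a smooth projective alteration $\pi\colon X'\to X$ \cite{dejong}, and let $D'$ be the closure of the pull-back of $D$ over the locus where $\pi$ is finite.
Both $D'$ and $\delta\pi^*H-D'$ have effective classes, so $D'$ has norm $O(\delta)$ in $N^1(X')_\R$.
We conclude by $\pi_*D'=(\deg\pi)D$.
\end{proof}

\begin{defn}
Choose a group-theoretic section of the map from $K^\times$ onto the group of principal divisors.
The \emph{Cox ring}
\[
R=\Cox(X)=\bigoplus_{\lambda\in\Cl}R_\lambda
\]
is obtained from $\bigoplus_{D\in\WDiv(X)}H^0(X,\sO_X(D))$ by using this section to identify the summands of linearly equivalent divisors.
We put $I_m=\bigoplus_{\deg\lambda\geq m}R_\lambda$ and $\m=I_1$, so that $R/\m=k$.
\end{defn}

We do not assume that $R$ is Noetherian or a domain.
A non-zero homogeneous element $x$ has a class $[x]\in\Cl$ and an effective divisor $\dv x$, which determines $x$ up to a scalar.
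Hence such elements are non-zero-divisors, and they factor uniquely into \emph{prime elements}, that is, equations of prime divisors.

The pull-back of functions respects the chosen section up to a $k^\times$-valued character of the group of principal divisors.
This character extends to $\WDiv(X)$ because $k^\times$ is divisible.
Dividing by it, we obtain a $k$-algebra homomorphism $\phi\colon R\to R$ with $\phi(R_\lambda)\subset R_{a\lambda}$ and $\dv\phi(x)=f^*\dv x$.

We say that $f$ has the \emph{splitting property} if $f_*\sO_X(D)$ is a direct sum of rank one sheaves for every Weil divisor $D$.
The summands are then reflexive.

\begin{lem}\textup{(cf. \cite{achinger}, \cite{yoshikawa})}\label{freeness}
The morphism $f$ has the splitting property if and only if $\phi$ is injective and $R$ has a finite homogeneous basis $B$ over $\phi(R)$.
One can take $1\in B$ and $B\setminus\{1\}\subset\m$.
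\end{lem}

\begin{proof}
For $\mu\in\Cl$, the external direct sum $M_\mu=\bigoplus_{\lambda\in\Cl}R_{\mu+a\lambda}$ is a graded $R$-module via $\phi$, and its degrees are bounded below.
By the projection formula, it is $\bigoplus_\lambda\Hom(\sO_X(-\lambda),f_*\sO_X(\mu))$.
The sheaf is recovered from the pieces with $\lambda\in\Z H$.
So $f_*\sO_X(\mu)$ splits if and only if $M_\mu$ is graded free, necessarily of rank $d$.

Let $B\ni1$ be a set of homogeneous elements lifting a basis of $R/\phi(\m)R$.
The pairs $(b,\lambda)$ with $b\in B$ and $[b]=\mu+a\lambda$ lift a basis of $M_\mu/\m M_\mu$.
By graded Nakayama's lemma, all $M_\mu$ are free if and only if the map
\[
\bigoplus_{[b]+a\lambda=\nu}R_\lambda\longrightarrow R_\nu,\qquad (y_{b,\lambda})\longmapsto\sum b\,\phi(y_{b,\lambda})
\]
is bijective for every $\nu$.
This says that $\phi$ is injective and that $B$ is a basis.
In this case $B$ is finite, because $\Cl/a\Cl$ is finite.
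\end{proof}

The next lemma is our substitute for the minimal model program.
The elements $c_i$ will be used like the test elements of tight closure theory.
In characteristic zero, the proof combines the diagonal trick of \cite{del} with the standard extension argument of \cite[Section 9.5]{lazarsfeld}.

\begin{lem}\label{decomposition}
There are finitely many non-zero homogeneous elements $c_i\in R$, without a common prime factor, with the following property.
For every $m$, we have $c_iy\in I_m^2$ for all homogeneous $y$ of sufficiently large degree.
\end{lem}

\begin{proof}
It is enough to find, for each prime divisor $Q$, one such element $c$ whose divisor does not contain $Q$.

Suppose that $k$ has characteristic $p>0$, and let $F$ be the Frobenius morphism.
Let $D$ run through representatives of the finite group $\Cl/p\Cl$.
For each $D$, take a basis $\{u_j\}$ of the stalk of $F_*\sO_X(D)$ at the generic point of $Q$.
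This basis and its dual have poles along finitely many prime divisors other than $Q$.
So there is an effective divisor $C$, independent of $D$ and not containing $Q$, such that $u_j\in H^0(D+pC)$ and, for every $D'$, each $y\in H^0(D+pD')$ has the form $\sum u_jy_j^p$ with $y_j\in H^0(D'+C)$.
If $\dv c=2pC$, this reads
\[
cy=\sum (u_jy_j^{p-1})\,y_j
\]
in $R$, and $\deg y_j=\frac1p\deg y+O(1)$.

Suppose that $k$ has characteristic zero.
Let $X'\to X$ be a projective resolution, and let $W$ be the blow-up of $X'\times X'$ along the diagonal.
Let $E$ be the inverse image of the diagonal and $p_1,p_2\colon W\to X'$ the projections, with common restriction $\rho\colon E\to X'$.
Let $M$ run through representatives of the finite group $\Pic(X')/2\Pic(X')$.
Since $K_W+E=p_1^*K_{X'}+p_2^*K_{X'}+nE$, there is a very ample divisor $A$ on $X'$ such that
\[
p_1^*(A-\tfrac12M)+p_2^*(A+\tfrac12M)-K_W-E
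\]
is ample for each $M$.
Let $c$ be a general section of $2A$.

Given $y$, let $\Delta$ be the strict transform of $\dv y$.
We regard $y$ as a section of $\Delta$, write $\Delta\sim2L+M$, and put
\[
\sL=p_1^*(L+A)+p_2^*(L+M+A),\qquad \Theta=\tfrac12(p_1^*\Delta+p_2^*\Delta).
\]
Then $\sL-K_W-E-\Theta$ is ample, $\sL|_E\sim\rho^*(\Delta+2A)$, and $\Theta|_E=\rho^*\Delta$.
Take a log resolution $\mu\colon W'\to W$ of $E+\Theta$, let $E'$ be the strict transform of $E$, and put
\[
\sL'=K_{W'}+E'+\lceil\mu^*(\sL-K_W-E-\Theta)\rceil .
\]
By Kawamata--Viehweg vanishing, $H^0(W',\sL')\to H^0(E',\sL'|_{E'})$ is surjective.
Moreover,
\[
\sL'|_{E'}=\mu^*(\sL|_E)+K_{E'/E}-\lfloor\mu^*\Theta\rfloor|_{E'}\geq\mu^*(\sL|_E-\rho^*\Delta)
\]
and $\mu_*\sL'\leq\sL$.
Hence $\rho^*(cy)$ extends to an element of
\[
H^0(W,\sL)=H^0(X',L+A)\otimes H^0(X',L+M+A).
\]
This gives $cy=\sum y_jz_j$ in $R$, where all $y_j$ and $z_j$ have degree $\frac12\deg y+O(1)$.
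\end{proof}

We also need a form of Kunz's theorem for maps between different rings.
The argument is that of Herzog \cite{herzog} and Koh--Lee \cite{koh-lee}.

\begin{lem}\label{kunz}
For every Noetherian local ring $(A,\n)$, there is an integer $\nu$ with the following property.
If a Noetherian local ring $(A',\n')$ has a flat local homomorphism to $A$ sending $\n'$ into $\n^\nu$, then $A'$ is regular.
\end{lem}

\begin{proof}
Let $\bar A$ be the quotient of $A$ by a maximal regular sequence, of length $t$.
Take a non-zero $s\in\bar A$ with $\n s=0$, and take $\nu$ with $s\notin\n^\nu\bar A$.
Let $F_\bullet$ be the minimal free resolution of $A'/\n'$.
By flatness, the homology of $F_\bullet\otimes\bar A$ is $\mathrm{Tor}^A_\bullet(A/\n'A,\bar A)$, which vanishes in degree $t+1$.
The elements of $s(F_{t+1}\otimes\bar A)$ are cycles, and all boundaries lie in $\n^\nu(F_{t+1}\otimes\bar A)$.
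Hence $F_{t+1}=0$.
\end{proof}

\section{Proof of the ``only if'' part}
We start with toric varieties.
The smooth case in characteristic zero is \cite[Theorem 3.1]{yoshikawa}, and the proof is essentially the same.

\begin{prop}\label{toric case}
Every surjective endomorphism $f$ of a projective toric variety has the splitting property.
\end{prop}

\begin{proof}
The Cox ring $R$ is a polynomial ring \cite{cox}.
Every homogeneous element has a power which is a section of $f^*D$ for some $D$.
The coefficients of the characteristic polynomial of this section for the extension $K/f^*K$ are pull-backs of sections of multiples of $D$.
So $R$ is integral, hence finite, over $\phi(R)$.
A finite endomorphism of a polynomial ring is injective and flat.
By graded Nakayama's lemma $R$ has a homogeneous basis over $\phi(R)$, and Lemma \ref{freeness} applies.
\end{proof}

\begin{thm}\label{only if part}
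An endomorphism of toric type has the splitting property.
\end{thm}

\begin{proof}
We use the notation of Definition \ref{toric type}.
Let $\pi\colon T\times Y\to X$ be the quotient map, $\T\subset T$ the big torus, and $X^\circ=(\T\times Y)/G$.
The torus $\T$ acts on $X$, so $\Cl(X)$ is generated by $\T$-invariant prime divisors \cite[Theorem 1]{fmss}.
Such a divisor is either a component of $X\setminus X^\circ$ or \emph{vertical}, that is, the reduced inverse image of a subset of $Y/G$.

The map $\pi$ is a $G$-torsor over $X^\circ$.
So the $\T$-invariant closed subschemes of $X^\circ$ correspond to the $G$-invariant closed subschemes of $Y$, and the reduced ones correspond to those which are minimal for their support.
On $X^\circ\cap f^{-1}(X^\circ)$, the inverse image by $f$ corresponds to the inverse image by the automorphism $g$.
Hence $f^*$ permutes the vertical prime divisors.
By the projection formula, we may therefore assume that $D$ is supported on $X\setminus X^\circ$.

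Since $X$ is integral, the algebra of $Y$ over the generic point of $Y/G$, graded by the characters of $G$, has all its non-zero homogeneous elements invertible.
So the generic fiber of $X\to Y/G$ is the toric variety given by the fan of $T$ and a finite index sublattice of the characters of $\T$.
Its boundary components correspond to the components of $X\setminus X^\circ$.
It follows that $\sO_X(D)$ is the reflexive hull of $\sL=\pi_*(\sO_T(M)\boxtimes\sO_Y)^G$ for some $\T$-invariant divisor $M$ on $T$.
As $g$ is an automorphism, we have
\[
f_*\sL\simeq\pi_*(\mathcal{E}\boxtimes\sO_Y)^G,\qquad \mathcal{E}=h_*\sO_T(M),
\]
where $\mathcal{E}$ is $G$-linearized by means of $\sigma$.

By Proposition \ref{toric case}, we have $\mathcal{E}\simeq\bigoplus_j\sO_T(M_j)^{\oplus n_j}$ with pairwise inequivalent $\T$-invariant divisors $M_j$.
The maps in $\Hom(\sO_T(M_j),\mathcal{E})$ which are not split injections form a $G$-submodule of codimension $n_j$.
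Since $G$ is diagonalizable, this submodule has a complement spanned by eigenvectors.
These eigenvectors decompose $\mathcal{E}$ into $G$-stable summands of rank one.
Hence $f_*\sL$ is a direct sum of rank one sheaves, and so is its reflexive hull $f_*\sO_X(D)$.
\end{proof}

\section{Proof of the ``if'' part}
In this section, we assume that $f$ has the splitting property, and we fix a basis $B$ as in Lemma \ref{freeness}.
The set
\[
B_e=\{b_0\,\phi(b_1)\cdots\phi^{e-1}(b_{e-1})\mid b_j\in B\}
\]
is a basis of $R$ over $\phi^e(R)$, and $B_e\subset B_{e+1}$.
We call the elements of $\bigcup_eB_e$ \emph{words}.
We put
\[
S=\bigcap_{e\geq0}\phi^e(R).
\]
This is a graded subring, and $\phi$ restricts to a ring automorphism of it.
Let $\Lambda\subset\Cl$ be the subgroup generated by the classes of its non-zero homogeneous elements.
Replacing $f$ by $f^j$ and $B$ by $B_j$ changes neither $S$ nor the set of words.

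\subsection{The subring $S$}

\begin{lem}\label{words}
The words form a basis of $R$ over $S$.
\end{lem}

\begin{proof}
They are linearly independent over $S$.
Fix $\lambda$ and consider the decompositions
\[
R_\lambda=\bigoplus_{w\in B_e}w\cdot\phi^e(R)_{\lambda-[w]}.
\]
When $e$ increases by one, the summand indexed by $w$ splits into those indexed by $w\phi^e(b)$ for $b\in B$.
Since $\dim R_\lambda<\infty$, for large $e$ each non-zero summand has exactly one non-zero successor.
If this successor has $b\neq1$, then the degree of the index increases, and this degree is at most $\deg\lambda$.
So eventually $b=1$ always.
Then $\phi^e(R)_{\lambda-[w]}=S_{\lambda-[w]}$ for every non-zero summand.
\end{proof}

The count of kernels in the next proof is analogous to \cite[Lemma 2]{achinger} and \cite[Lemma 4.3]{yoshikawa}.

\begin{lem}\label{picard}
We have $\Cl^0\subset\Lambda$, the map $a$ is bijective on $\Lambda$, and $\phi^{-1}$ preserves the homogeneous elements of $S$.
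There are only finitely many words of each degree.
\end{lem}

\begin{proof}
Call $\lambda$ \emph{full} if $V(\lambda)=\Cl^0$.
Let $\lambda$ be full.
There are finitely many $\lambda'$ with $\lambda=[b]+a\lambda'$ for some $b\in B$.
Since $R_{\lambda+a\alpha}\neq0$ for all $\alpha\in\Cl^0$, the closed sets $V(\lambda')$ cover $\Cl^0$.
Hence some $\lambda'$ is full.
We thus obtain full classes $\lambda_0,\lambda_1,\ldots$ with $\lambda_e=[b_e]+a\lambda_{e+1}$.
At most $\deg\lambda_0$ of the $b_e$ differ from $1$.
Dropping the first terms, we may assume that $\lambda_0=a^e\lambda_e$ for all $e$.

The map $\phi^e$ embeds $\bigoplus_\alpha R_{\lambda_e+\alpha}$ in $R_{\lambda_0}$, where $\alpha$ runs through $\Cl^0\cap\ker a^e$.
So $|\Cl^0\cap\ker a|^e\leq\dim R_{\lambda_0}$ for all $e$, and $a$ is bijective on $\Cl^0$.
Consequently $\phi^e(R)_{\lambda_0+\alpha}\neq0$ for all $e$ and all $\alpha\in\Cl^0$.
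These spaces are finite dimensional and decrease with $e$, so $S_{\lambda_0+\alpha}\neq0$.
This gives $\Cl^0\subset\Lambda$.
By Lemma \ref{words}, it also shows that at most $\dim R_{\lambda+\lambda_0}$ words have their class in a given coset $\lambda+\Cl^0$.
The last assertion now follows from Lemma \ref{cone}.

The groups $\ker a^e$ embed in $N$, so they stabilize.
Hence $a$ is injective on $\bigcap_ea^e\Cl$, which contains $\Lambda$.
Since $\phi(S)=S$, the remaining assertions follow.
\end{proof}

We use Rees' form of Izumi's theorem \cite{rees}.
\emph{If $v$ is a divisorial valuation of $K/k$ with center $z\in X$, then there is a constant $C$ such that the multiplicity of $\sO_{X,z}/(u)$ is at most $Cv(u)$ for every non-zero $u$ in the maximal ideal of $\sO_{X,z}$.}

\begin{lem}\label{face}
We have $S=\bigoplus_{\lambda\in\Lambda}R_\lambda$.
Every prime factor of a non-zero homogeneous element of $S$ lies in $S$.
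\end{lem}

\begin{proof}
Put $\sD=\bigcap_e(f^e)^*\WDiv(X)$ and $K_0=\bigcap_e(f^e)^*K$.
Then $f^*$ is an automorphism of both, and $\sD$ is closed under taking positive parts.
By Lemma \ref{picard}, a non-zero homogeneous element $x$ lies in $S$ if and only if $\dv x\in\sD$.
So $\Lambda$ is the image of $\sD$ in $\Cl$.
As $a$ is injective on $\Lambda$, a function $u\in K^\times$ lies in $K_0$ if and only if $\dv u\in\sD$.
For the first assertion, it therefore suffices to show that
\begin{equation}\label{sections}
H^0(X,\sO_X(E))\subset K_0\quad\text{for all }E\in\sD.
\end{equation}

Let $Z$ be a projective model of $K_0$, and let $X_\eta$ be the generic fiber over $Z$ of the normalized graph of $X\dashrightarrow Z$.
It is the normalization of the closure of $\Spec K$ in $X\times\Spec K_0$.
Hence $f$ induces a finite surjective endomorphism $f_\eta$ of $X_\eta$.
Let $\Sigma$ be the set of prime divisors on $X_\eta$ whose image in $X$ lies in the support of a member of $\sD$.

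We claim that $\Sigma$ is finite.
All but finitely many prime divisors on $X_\eta$ come from prime divisors on $X$ which dominate $Z$.
Taking the part which dominates $Z$ is a homomorphism from $\sD$ to a free abelian group.
It kills $\dv(K_0^\times)$, so it factors through $\Lambda$.
Since $\Cl^0$ is divisible, it factors through the finitely generated group $\Lambda/\Cl^0$, and the claim follows.

Since $f_\eta^{-1}(\Sigma)\subset\Sigma$, after replacing $f$ by an iterate we may assume that $f_\eta^*W=q_WW$ for all $W\in\Sigma$.
We show that $q_W=1$.
Let $v$ be the valuation of $W$ and $z\in X$ its center, so that $f(z)=z$.
Take an effective $E\in\sD$ passing through $z$, and write $E=(f^e)^*E_e$.
Then $E_e$ also passes through $z$.
Fix a non-zero section $s$ of some $\sO_X(mH)$ with $\dv s\geq E$.
For each $e$, choose a section $s_e$ of $\sO_X(mH)$ which vanishes at no point of $f^{-e}(z)$.
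The number $v_0=v(s/s_e)$ does not depend on $e$.
Let $u_e\in\sO_{X,z}$ be the norm of $s/s_e$ under $f^e$.
Since $f_\eta^{-1}(W)=W$ and $f_{\eta*}W=(d/q_W)W$, we have
\[
v(u_e)=(d/q_W)^ev_0 .
\]
On the other hand, $\dv u_e\geq f^e_*E=d^eE_e$ near $z$, so $\sO_{X,z}/(u_e)$ has multiplicity at least $d^e$.
By Izumi's theorem $q_W^e$ is bounded, that is, $q_W=1$.

Thus $f^*$ preserves each of the finite dimensional $K_0$-vector spaces $H^0(X_\eta,m\sum_{W\in\Sigma}W)$.
It is injective, and semilinear with respect to an automorphism of $K_0$, so it is bijective on them.
Hence these spaces lie in $K_0$.
An element of $H^0(X,\sO_X(E))$ with $E\in\sD$ has poles on $X_\eta$ only along $\Sigma$, so \eqref{sections} holds.

We turn to the second assertion.
The group $\sD$ is freely generated by its minimal non-zero effective members.
No two of them share a component, and $f^*$ permutes them.
We must show that they are prime divisors.
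Let $\sD'$ be the group generated by their components.
Every member of $\sD'$ becomes effective after adding a member of $\sD$.
So by the first assertion, $\sD'/\sD$ embeds in the finitely generated group $\Cl/\Lambda$.
Hence only finitely many minimal members are not prime divisors.
They form an $f^*$-stable set, so each of them is fixed by a power of $f^*$.
Its components are then fixed by a further power, and so they lie in $\sD$.
This contradicts minimality.
\end{proof}

In particular, $\phi$ permutes the prime elements of $S$ up to scalars.
Put $\bar\Lambda=\Cl/\Lambda$, and write $\bar x\in\bar\Lambda$ for the image of $[x]$.
Then $R$ is graded by the finitely generated group $\bar\Lambda$, and $\bar x+\bar y=0$ holds only if $x,y\in S$.

\subsection{The structure of $R$ in codimension one}

\begin{lem}\label{finite generation}
There are finitely many non-zero homogeneous elements $t\in S$, without a common prime factor, such that $R[1/t]$ is a finitely generated $S[1/t]$-algebra.
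\end{lem}

\begin{proof}
Let $c_i$ be as in Lemma \ref{decomposition}.
By Lemmas \ref{words} and \ref{picard}, for a large $e$ we can write
\[
c_i=\sum_{w\in B_e}w\,\phi^e(t_{i,w})
\]
with homogeneous $t_{i,w}\in S$.
The non-zero $t_{i,w}$ have no common prime factor, because the $c_i$ have none.
Let $t=t_{i,w}$ be one of them, and take $m>\deg t$.

Since $B_e$ is finite, we have $I_{m'}\subset\phi^e(I_m)R$ for some $m'$.
So for every homogeneous $x$ of sufficiently large degree,
\[
c_i\,\phi^e(x)\in I_{m'}^2\subset\phi^e(I_m^2)R .
\]
Comparing the coefficients of $w$, we get $tx\in I_m^2$.
Thus $tx$ is a sum of products of two homogeneous elements of degree at least $m$.
Each factor has degree at most $\deg x+\deg t-m<\deg x$.
By induction on the degree, $R[1/t]$ is generated over $S[1/t]$ by the words of bounded degree.
These are finite in number by Lemma \ref{picard}.
\end{proof}

In what follows, $\p\subset S$ is either zero or generated by a prime element of $S$.
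We write $S_\p$ for the localization at the \emph{homogeneous} elements outside $\p$, and we put $R_\p=R\otimes_SS_\p$.
By Lemma \ref{finite generation}, the $S_\p$-algebra $R_\p$ is generated by finitely many words.

For $\p=(0)$, this shows that the monoid of all $\bar x$ is finitely generated.
It has no non-zero invertible element.
Hence there is a homomorphism $\ell\colon\bar\Lambda\to\Z$ which is positive on $\bar x$ for all homogeneous $x\notin S$.
We abbreviate $\ell(\bar x)$ to $\ell(x)$, and similarly for other homomorphisms.
Each $\ell$-graded piece of $R_{(0)}$ has finite rank, so $\ell$ takes each value on only finitely many words.
In particular,
\begin{equation}\label{expansion}
\inf\{\ell(\phi^e(w))\mid w\neq1\text{ a word}\}\longrightarrow\infty\qquad(e\to\infty).
\end{equation}

\begin{lem}\label{polynomial}
For every $\p$, the ring $R_\p$ is a polynomial ring over $S_\p$ in finitely many words.
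\end{lem}

\begin{proof}
Call $\p$ \emph{good} if the assertion holds for $\p$.
All non-zero homogeneous elements of $S_\p/\p S_\p$ are units, so graded modules over this ring are free.
Choose a homomorphism from it to a field $\Omega$, and let $\iota\colon S\to\Omega$ be the induced map.
The algebra $A=R\otimes_{S,\iota}\Omega$ is finitely generated, and positively graded by $\ell$.

We claim that $\p$ is good if and only if $A$ is regular at its irrelevant ideal.
Choose words which give a basis of $J/J^2$, where $J$ is the part of $R_\p/\p R_\p$ with $\ell>0$.
They generate $R_\p$ by graded Nakayama's lemma, and they generate $A$ minimally.
For either ring, they are algebraically independent if and only if in each degree there are as many monomials in them as there are words.
This proves the claim.

The algebra $A_e=R\otimes_{S,\iota\phi^e}\Omega$ plays the same role for $\phi^{-e}(\p)$.
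The map $\phi^e$ induces a homomorphism $A_e\to A$ which makes $A$ free with basis $B_e$.
By \eqref{expansion} and Lemma \ref{kunz}, the ideal $\phi^{-e}(\p)$ is good for all large $e$.
Hence $(0)$ and all $\phi$-periodic $\p$ are good.

Since $(0)$ is good, Lemma \ref{finite generation} gives words $x_1,\ldots,x_r$ and a non-zero homogeneous $t_0\in S$ such that
\begin{equation}\label{generic}
R[1/t_0]=S[1/t_0][x_1,\ldots,x_r]
\end{equation}
is a polynomial ring.
So all but finitely many $\p$ are good.
If $\p$ is not periodic, then $\phi^e(\p)$ is good for some $e>0$.
Regularity descends along flat local homomorphisms, so $\p$ is good as well.
\end{proof}

We keep the notation of \eqref{generic}.
For every $\p$, the variables of $R_\p$ are also variables of $R_{(0)}$.
So their degrees in $\bar\Lambda$ are $\bar x_1,\ldots,\bar x_r$, up to order.

\subsection{The product decomposition}

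\begin{lem}\label{eigenvalues}
After replacing $f$ by an iterate, we have $a\bar x_i=q_i\bar x_i$ in $\bar\Lambda_\R$ for some integers $q_i\geq2$.
\end{lem}

\begin{proof}
For $\xi\in\Hom(\bar\Lambda,\R)$ positive on all $\bar x_i$, we put
\[
\Phi(\xi)=\sum_{w}e^{-\xi(w)}=\prod_{i=1}^r\frac1{1-e^{-\xi(x_i)}},\qquad \Phi_B(\xi)=\sum_{b\in B}e^{-\xi(b)},
\]
where $w$ runs through all words.
Every word is uniquely of the form $b\,\phi(w)$, so $\Phi(\xi)=\Phi_B(\xi)\Phi(\xi a)$.
Replacing $\xi$ by $\varepsilon\xi$ and letting $\varepsilon\to0$, we get
\[
\prod_i\xi(a\bar x_i)=|B|\prod_i\xi(\bar x_i).
\]
By unique factorization of polynomials in $\xi$, the map $a$ permutes the rays $\R_{>0}\bar x_i$.
So a power of $a$ has every $\bar x_i$ as an eigenvector.
The eigenvalues are positive rational numbers and algebraic integers, and they differ from $1$ by \eqref{expansion}.
\end{proof}

We make this replacement in the next two lemmas.
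Let $U\subset N_\R$ be the span of $\Lambda$, so that $N_\R/U=\bar\Lambda_\R$.
Since $a\Lambda=\Lambda$, the eigenvalues of $a$ on $U$ are algebraic units.
Their absolute values are then algebraic units too, so none of them equals any $q_i$.
The $\bar x_i$ span $\bar\Lambda_\R$.
Hence there is a unique $a$-equivariant projection
\[
\psi\colon N_\R\to U,
\]
and it is defined over $\Q$.
Our aim is to show that $\psi$ vanishes on all words.

Every word $w$ occurs in the expansion over $S$ of a monomial in the $x_i$ of degree $\bar w$.
So $\deg w=O(\ell(w))$, and Lemma \ref{cone} gives
\begin{equation}\label{linear bound}
\|\psi(w)\|=O(\ell(w)).
\end{equation}

\begin{lem}\label{positivity}
We have $\psi(\lambda)\in P$ for every effective class $\lambda$.
\end{lem}

\begin{proof}
For $q\in\{q_1,\ldots,q_r\}$, let $R^{(q)}$ be the sum of those $R_\lambda$ for which the image of $\lambda$ lies in the $q$-eigenspace of $\bar\Lambda_\R$.
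It is an $S$-subalgebra, and it is free on the words it contains.
By Lemma \ref{polynomial}, the multiplication map $\bigotimes_qR^{(q)}\to R$, with the tensor product taken over $S$, becomes bijective over every $S_\p$.
Its determinant in each $\bar\Lambda$-degree is therefore a non-zero homogeneous element of $S$ without prime factors, that is, a constant.
So the map is bijective, and we may assume that $R_\lambda\subset R^{(q)}$ for some $q$.
We may also assume that $\lambda\notin\Lambda$.

For $\gamma\in U^*$, we put
\[
\theta(\gamma)=\inf\{\gamma(\psi(w))/\ell(w)\mid w\neq1\text{ a word in }R^{(q)}\}.
\]
By \eqref{linear bound}, the function $\theta$ is Lipschitz.
Let $\mathcal{C}\subset U^*$ be the cone of linear forms which are positive on $(P\cap U)\setminus\{0\}$.
It is open, non-empty, and invariant under $a$ and $a^{-1}$.

Every effective class is the sum of the class of a word and an effective class in $\Lambda$.
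So for $\gamma\in\mathcal{C}$, the number $\theta(\gamma)$ is also the infimum of $\gamma(\psi(\mu))/\ell(\mu)$, where $\mu$ runs through the classes of effective $\Q$-divisors lying over non-zero $q$-eigenvectors.
This set of classes is invariant under $a$ and $a^{-1}$.
Hence
\[
\theta(\gamma a/q)=\theta(\gamma)\qquad\text{for }\gamma\in\mathcal{C}.
\]

We conclude as in Hopf's argument in hyperbolic dynamics.
The map $\gamma\mapsto\gamma a/q$ has no eigenvalue of absolute value one, so $U^*$ is the direct sum of a contracted subspace and an expanded subspace.
If two points of $\mathcal{C}$ differ by a vector in one of these subspaces, then their forward or backward orbits approach each other.
Since $\theta$ is Lipschitz, it takes the same value at the two points.
Thus $\theta$ is locally constant on $\mathcal{C}$.
It is homogeneous of degree one, so it vanishes on $\mathcal{C}$.
Therefore $\gamma(\psi(\lambda))\geq0$ for all $\gamma\in\mathcal{C}$, which means that $\psi(\lambda)\in P\cap U$.
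\end{proof}

\begin{lem}\label{vanishing}
We have $\psi(w)=0$ for every word $w$.
\end{lem}

\begin{proof}
For $\nu\in\bar\Lambda$, let $n_i(\nu)$ be the sum of the exponents of $x_i$ over all monomials of degree $\nu$.
We first show that there are $u_1,\ldots,u_r\in U$ such that
\begin{equation}\label{determinant}
\sum_{\bar w=\nu}\psi(w)=\sum_in_i(\nu)\,u_i\qquad\text{for all }\nu .
\end{equation}
Let $\delta_\nu\in S$ be the determinant of the matrix expressing the monomials of degree $\nu$ in terms of the words of degree $\nu$.
It is non-zero and homogeneous, with
\[
[\delta_\nu]=\sum_in_i(\nu)[x_i]-\sum_{\bar w=\nu}[w].
\]
Its prime factors divide $t_0$.
Let $\p$ be generated by a prime factor of $t_0$, and write $R_\p=S_\p[x_1',\ldots,x_r']$ with $\bar x_i'=\bar x_i$.
Up to a unit of $S_\p$, the element $\delta_\nu$ is the determinant of the substitution $x_i'\mapsto x_i$ in degree $\nu$.
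Filtering by the powers of $(x_1',\ldots,x_r')$, we may replace this substitution by its linear part.
The linear part has one block $g_v$ for each $v\in\{\bar x_1,\ldots,\bar x_r\}$.
So the determinant is $\prod_v(\det g_v)^{n_{i(v)}(\nu)}$, where $i(v)$ is any index with $\bar x_{i(v)}=v$.
Hence the order of $\delta_\nu$ along $\p$ is a linear combination of the $n_i(\nu)$ with coefficients independent of $\nu$.
This proves \eqref{determinant}.

With the notation of the proof of Lemma \ref{eigenvalues}, we consider the averages
\[
M(\xi)=\frac1{\Phi(\xi)}\sum_w\psi(w)e^{-\xi(w)},\qquad
M_B(\xi)=\frac1{\Phi_B(\xi)}\sum_{b\in B}\psi(b)e^{-\xi(b)}.
\]
They lie in $P$ by Lemma \ref{positivity}.
Writing each word as $b\,\phi(w)$, we get
\begin{equation}\label{recursion}
M(\xi)=M_B(\xi)+aM(\xi a).
\end{equation}
By \eqref{determinant}, we have $M(\xi)=\sum_iu_i/(e^{\xi(x_i)}-1)$.
Choose a vector $v_\rho$ on each of the distinct rays $\rho=\R_{>0}\bar x_i$, and let $q_\rho$ be its eigenvalue.
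Collecting terms, we obtain $u_\rho\in U$ such that
\[
M(\varepsilon\xi)=\frac1\varepsilon\sum_\rho\frac{u_\rho}{\xi(v_\rho)}+M_0+O(\varepsilon),\qquad M_0=-\frac12\sum_iu_i .
\]
The terms of order $1/\varepsilon$ in \eqref{recursion} give $\sum_\rho(1-a/q_\rho)u_\rho/\xi(v_\rho)=0$.
The functions $1/\xi(v_\rho)$ are linearly independent, and $q_\rho$ is not an eigenvalue of $a$ on $U$.
So every $u_\rho$ is zero.

It follows that $M_0=\lim_{\varepsilon\to0}M(\varepsilon\xi)$ lies in $P$, and that
\[
M_0=\beta+aM_0,\qquad\text{where }\beta=\frac1{|B|}\sum_{b\in B}\psi(b)\in P.
\]
Iterating, we get $\sum_{j<e}\deg(a^j\beta)\leq\deg M_0$ for all $e$.
The vectors $a^j\beta$ lie in $|B|^{-1}\psi(N)$, so their degrees are rational numbers with bounded denominators.
By Lemma \ref{cone}, this forces $\beta=0$, and then $\psi(b)=0$ for all $b\in B$.
The lemma follows because $\psi$ commutes with $a$.
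\end{proof}

We now return to the original endomorphism $f$.

\begin{prop}\label{cox product}
We have $R=k[x_1,\ldots,x_r]\otimes_kS$, and $\phi$ restricts to a finite endomorphism of the polynomial ring $k[x_1,\ldots,x_r]$.
\end{prop}

\begin{proof}
Let $w$ be a word and $s\in S$ a non-zero homogeneous element.
By Lemma \ref{vanishing}, $\psi(ws)$ is the class of $s$ in $N_\R$, which is zero only if $s\in k$.
So the subalgebra $R'=\bigoplus_{\psi(\lambda)=0}R_\lambda$ is the $k$-span of the words.
Hence $R=R'\otimes_kS$ and $R'=\bigoplus_{b\in B}b\,\phi(R')$.
The inclusion $k[x_1,\ldots,x_r]\subset R'$ is an equality by \eqref{generic}.
\end{proof}

\begin{thm}\label{if part}
An endomorphism $f$ with the splitting property is of toric type.
One can take $Y$ to be a normal variety if $k$ has characteristic zero, and $G$ to be trivial if $\Cl(X)$ is torsion free.
\end{thm}

\begin{proof}
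Let $\Lambda_+\subset\Cl$ be the subgroup generated by the $[x_i]$.
It is $a$-stable, and $\Cl=\Lambda_++\Lambda$.
We first show that $\Gamma=\Lambda_+\cap\Lambda$ is finite.

The torus which rescales the $x_i$ acts on $X=\Proj\bigoplus_mR_{mH}$.
An invariant rational function is a ratio of two eigenvectors $x^\alpha s$ and $x^\alpha s'$ with $s,s'\in S$.
So it lies in the field $K_0=k(Z)$ of the proof of Lemma \ref{face}.
The Albanese map is constant on general orbits, and hence $\Alb(X)=\Alb(Z)$.
Since $f$ acts birationally on $Z$, the map $a$ is an automorphism of the abelian variety $\Cl^0$.
It is also an automorphism of the finitely generated group $\Lambda/\Cl^0$.
Therefore $a|_\Lambda$ is annihilated by a monic integer polynomial with constant term $\pm1$.
On the other hand, the proof of Lemma \ref{eigenvalues} applies to the $\Lambda_+$-grading of $k[x_1,\ldots,x_r]$.
It shows that the eigenvalues of some power of $a$ on $\Lambda_+\otimes\R$ are integers greater than one.
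So $\Gamma\otimes\R=0$, and $\Gamma$ is finite.

Put $G=\Spec k[\Gamma]$.
The map $a$ is injective on $\Gamma$, so it defines an automorphism $\sigma$ of $G$.
The finite $X$-scheme
\[
\widetilde X=\Spec_X\bigoplus_{\gamma\in\Gamma}\sO_X(\gamma)=\Proj\bigoplus_{m\geq0}\bigoplus_{\gamma\in\Gamma}R_{mH+\gamma}
\]
satisfies $\widetilde X/G=X$ and $H^0(\sO_{\widetilde X})=k$.
The map $\phi$ lifts $f$ to a $\sigma$-equivariant endomorphism $\tilde f$ of $\widetilde X$.

Write $H=H_++H_0$ with $H_+\in\Lambda_+$ and $H_0\in\Lambda$.
By Proposition \ref{cox product}, the graded ring above is the Segre product of
\[
A_+=\bigoplus_{m\geq0}\bigoplus_{\gamma\in\Gamma}k[x_1,\ldots,x_r]_{mH_++\gamma}
\quad\text{and}\quad
A_0=\bigoplus_{m\geq0}\bigoplus_{\gamma\in\Gamma}S_{mH_0+\gamma}.
\]
At every point of $X$, some section of $H$ of the form $x^\alpha s$ does not vanish.
Hence $|\Gamma|H_+$ and $|\Gamma|H_0$ are Cartier and base point free.
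By Lemma \ref{face}, the pieces of $A_0$ are the full spaces $H^0(X,\sO_X(mH_0+\gamma))$, so $A_0$ is finitely generated.
The ring $A_+$ is a normal affine semigroup ring.
Thus $T=\Proj A_+$ is a projective toric variety, $Y=\Proj A_0$ is a projective scheme, and $\widetilde X=T\times Y$ with the diagonal action of $G$.

The group $G$ acts on $T$ through the big torus.
Since $H$ is ample, every monomial in the $x_i$ divides a monomial in $A_+$.
So every $\gamma\in\Gamma\subset\Lambda_+$ is the weight of a ratio of two monomials of the same degree in $A_+$.
Hence $G$ is a subgroup scheme of the big torus.

The two projections of $\widetilde X$ are the Stein factorizations of the morphisms defined by multiples of $H_+$ and $H_0$.
They do not depend on the ample class $H$.
Indeed, if $H'$ is another ample class, then $mH-H'$ and $mH'-H$ are ample for large $m$, so their components are semiample.
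Thus $H_+$ and $H'_+$ are trivial on the same curves, and so are $H_0$ and $H_0'$.
Taking $H'=f^*H=aH_++aH_0$, we see that $\tilde f=h\times g$ for $\sigma$-equivariant endomorphisms $h$ of $T$ and $g$ of $Y$.
As $\phi$ maps each $S_\lambda$ bijectively onto $S_{a\lambda}$, the morphism $g$ is an automorphism.

Regard $H_+$ as an ample $\Q$-class on $T$.
On the span of its pull-backs by the iterates of $h$, all eigenvalues of $h^*$ have absolute value greater than one.
So $A=\sum_{j\geq1}(h^*)^{-j}H_+$ converges to an ample $\Q$-class with $h^*A-A=H_+$, and $h$ is int-amplified.

If $\Cl(X)$ is torsion free, then $\Gamma=0$.
In characteristic zero, $\widetilde X$ is connected, satisfies $(S_2)$, and is \'etale over the smooth locus of $X$.
So $\widetilde X$ and $Y$ are normal varieties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main corollary}]
Suppose that $f$ is int-amplified.
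Then $f^*A-(1+\varepsilon)A$ is ample for some ample $A$ and some $\varepsilon>0$, so $(f^*)^{-e}\to0$ on $N^1(X)_\R$.
An automorphism of a projective variety $Z$ of positive dimension acts on $N^1(Z)_\R\neq0$ with determinant $\pm1$.
Hence $f$ satisfies the more general assumption.

The ``only if'' part is Proposition \ref{toric case}.
Conversely, if $f$ has the splitting property, then $X=(T\times Y)/G$ by Theorem \ref{if part}, and $f$ descends to an automorphism of $Y/G$.
So $Y/G$ is a point.
The big torus of $T$ then acts on the normal variety $X$ with a dense orbit, and $X$ is toric.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Ach15]{achinger}
P.~Achinger, \emph{A characterization of toric varieties in characteristic $p$}, Int. Math. Res. Not. IMRN (2015), no.~16, 6879--6892.

\bibitem[BCHM10]{bchm}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

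\bibitem[Cox95]{cox}
D.~A. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem[DEL00]{del}
J.-P. Demailly, L.~Ein, and R.~Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[dJ96]{dejong}
A.~J. de~Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[FMSS95]{fmss}
W.~Fulton, R.~MacPherson, F.~Sottile, and B.~Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. \textbf{4} (1995), 181--193.

\bibitem[Her74]{herzog}
J.~Herzog, \emph{Ringe der Charakteristik $p$ und Frobeniusfunktoren}, Math. Z. \textbf{140} (1974), 67--78.

\bibitem[JL26]{jiang-luo}
Z.~Jiang and Y.~Luo, \emph{Varieties admitting polarized Galois endomorphisms}, arXiv:2610.05248.

\bibitem[KL98]{koh-lee}
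J.~Koh and K.~Lee, \emph{Some restrictions on the maps in minimal resolutions}, J. Algebra \textbf{202} (1998), 671--689.

\bibitem[Lan59]{lang}
S.~Lang, \emph{Abelian varieties}, Interscience, New York, 1959.

\bibitem[Laz04]{lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, Berlin, 2004.

\bibitem[LN59]{lang-neron}
S.~Lang and A.~N\'eron, \emph{Rational points of abelian varieties over function fields}, Amer. J. Math. \textbf{81} (1959), 95--118.

\bibitem[MZ19]{meng-zhang}
S.~Meng and D.-Q. Zhang, \emph{Characterizations of toric varieties via polarized endomorphisms}, Math. Z. \textbf{292} (2019), 1223--1231.

\bibitem[MZ20]{meng-zhong}
S.~Meng and G.~Zhong, \emph{Rigidity of rationally connected smooth projective varieties from dynamical viewpoints}, arXiv:2005.03983.

\bibitem[Ree89]{rees}
D.~Rees, \emph{Izumi's theorem}, Commutative algebra (Berkeley, CA, 1987), Math. Sci. Res. Inst. Publ. \textbf{15}, Springer, 1989, 407--416.

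\bibitem[Tho00]{thomsen}
J.~F. Thomsen, \emph{Frobenius direct images of line bundles on toric varieties}, J. Algebra \textbf{226} (2000), 865--874.

\bibitem[Yos20]{yoshikawa}
S.~Yoshikawa, \emph{Characterization of toric varieties via int-amplified endomorphisms}, arXiv:2010.06426.

\bibitem[Yos21]{yoshikawa-fano}
S.~Yoshikawa, \emph{Structure of Fano fibrations of varieties admitting an int-amplified endomorphism}, Adv. Math. \textbf{391} (2021), 107964.

\end{thebibliography}
\end{document}
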